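\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Be}{B_{D,\eps}}
\newcommand{\Bo}{B_D^0}
\newcommand{\av}{\frac{1}{|\Omega|}\int_\Omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
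\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Sharp estimates for hyperbolic systems]{Sharp operator error estimates for periodic hyperbolic systems in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Periodic differential operators, hyperbolic systems, homogenization, operator error estimates, Lipschitz domains.}
\subjclass[2020]{Primary 35B27. Secondary 35L53}

\begin{abstract}
Let $\Be$ be a positive definite matrix second order elliptic operator with measurable $\eps$-periodic coefficients and the Dirichlet condition in a bounded Lipschitz domain. We prove that $\cos(t\Be^{1/2})$ and $\Be^{-1/2}\sin(t\Be^{1/2})$ differ from their effective counterparts by $O(\eps(1+|t|))$ in $L_2$, on data of smoothness $H^2$ and $H^1$, respectively. Suppose that a certain cubic symbol $N(\xi)$ vanishes, as it does for every real scalar principal part and for every centrally symmetric medium. Then the same bound holds on data of smoothness $H^{3/2}$ and $H^{1/2}$. These smoothness exponents and the linear growth in $t$ cannot be improved. We also obtain approximations with a corrector in the energy norm, and an $O(\eps)$ estimate for the resolvent in Lipschitz domains with no logarithmic loss.
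\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We study how smooth the data of a hyperbolic problem in a bounded periodic medium must be for homogenization to hold with an error of the order of the period.

\subsection{Problem setting}
Let $\cO\subset\R^d$ be a bounded Lipschitz domain. For a function $\Psi$ that is periodic with respect to a lattice $\Gamma$, put $\Psi^\eps(x)=\Psi(x/\eps)$. Let $\Be$ be the Dirichlet realization in $L_2(\cO;\mathbb C^n)$ of
\begin{equation}\label{B}
B_\eps=b(D)^*g^\eps b(D)+\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)+Q^\eps+\lambda I .
\end{equation}
The coefficients are those admitted by Meshkova \cite{M1}; see Subsec.~\ref{ss:op}. In particular, $g$ is only bounded and measurable. Let $\Bo$ be the effective operator, and put
\[
T_\eps=\Be^{1/2},\qquad T_0=(\Bo)^{1/2}.
\]
The Dirichlet problem for $\partial_t^2u_\eps=-B_\eps u_\eps$ with Cauchy data $\varphi,\psi$ has the solution $u_\eps=\cos(tT_\eps)\varphi+T_\eps^{-1}\sin(tT_\eps)\psi$. So the homogenization error is governed by the operators
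\[
\mathcal C_\eps(t)=\cos(tT_\eps)-\cos(tT_0),\qquad
\mathcal S_\eps(t)=T_\eps^{-1}\sin(tT_\eps)-T_0^{-1}\sin(tT_0).
\]
For $\partial\cO\in C^{1,1}$, the main theorem of \cite{M1} gives, in the $L_2$-operator norm,
\begin{equation}\label{old}
\|\mathcal C_\eps(t)(\Bo)^{-2}\|\le C\eps(1+|t|^5),\qquad
\|\mathcal S_\eps(t)(\Bo)^{-2}\|\le C\eps|t|(1+|t|^5).
\end{equation}
The factor $(\Bo)^{-2}$ amounts to four derivatives of the data.

\subsection{Main results}
\textit{The first result} holds for every operator \eqref{B} and every bounded Lipschitz domain:
\begin{equation}\label{new1}
\|\mathcal C_\eps(t)(\Bo)^{-1}\|+\|\mathcal S_\eps(t)(\Bo)^{-1/2}\|\le C\eps(1+|t|).
\end{equation}
\textit{The second result} involves the Birman--Suslina symbol $N(\xi)$, defined in \eqref{N}, which depends only on the principal part of $B_\eps$. If $N\equiv0$, then
\begin{equation}\label{new2}
\|\mathcal C_\eps(t)(\Bo)^{-3/4}\|+\|\mathcal S_\eps(t)(\Bo)^{-1/4}\|\le C\eps(1+|t|).
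\end{equation}
For instance, for the acoustics operator $-\operatorname{div}g^\eps\nabla$ with any real symmetric $g$, we obtain
\[
\|u_\eps(t)-u_0(t)\|_{L_2(\cO)}\le C\eps(1+|t|)\bigl(\|\varphi\|_{H^{3/2}(\cO)}+\|\psi\|_{H^{1/2}_{00}(\cO)}\bigr),\qquad \varphi|_{\partial\cO}=0.
\]
\textit{The third result} is an approximation with a corrector $K_\eps$:
\begin{equation}\label{new3}
\bigl\|\bigl(T_\eps^{-1}\sin(tT_\eps)-(I+\eps K_\eps)T_0^{-1}\sin(tT_0)\bigr)(\Bo)^{-1/2}\bigr\|_{L_2\to H^1}\le C\eps^{1/2}(1+|t|)^{1/2}.
\end{equation}
The corresponding estimate in \cite{M1} has $(\Bo)^{-2}$ on the left and $\eps^{1/2}(1+t^6)$ on the right.

The powers of $\Bo$ in \eqref{new1} and \eqref{new2} are optimal. For scalar operators without lower order terms, the condition $N\equiv0$ is also necessary for \eqref{new2}. The factor $1+|t|$ is optimal even when $N\equiv 0$ and the data are smooth.

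\subsection{Survey}
Operator error estimates for elliptic problems originate in the work of Birman and Suslina \cite{BSu1,BSu2} and of Zhikov and Pastukhova \cite{ZhP}. For the Dirichlet problem for systems in a $C^{1,1}$ domain, the order $O(\eps)$ in $L_2$ is due to Suslina \cite{Su}. Meshkova and Suslina \cite{MSu} treated the operator \eqref{B} and tracked the spectral parameter. In Lipschitz domains, the estimates known to us either lose a logarithm or involve the $H^2$-norm of the effective solution; see \cite{KLS1,Xu}.

For hyperbolic systems in $\R^d$, the analogue of \eqref{new1} was proved in \cite{BSu3,M2}, and in \cite{M3} with lower order terms. Dorodnyi and Suslina \cite{DSu1,DSu2} showed that it is sharp in general. They also found that for $N\equiv0$ the data may be taken in $H^{3/2}\times H^{1/2}$, and that the error then grows only as $(1+|t|)^{1/2}$. Their proofs use the Floquet--Bloch decomposition, which is not available in a domain.

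In a bounded domain, the best earlier result known to us is that of Lin and Shen \cite{LS}. For real scalar equations they proved an $O(\eps)$ estimate in $L_2$ for data in $H^2\times H^1$. Their argument uses bounded correctors and second derivatives of the effective solution, and for systems they assume H\"older continuous coefficients. So \eqref{new1} is essentially known for real scalar equations in $C^{1,1}$ domains. It appears to be new for systems with measurable coefficients and for general Lipschitz domains. Estimate \eqref{new2} gains half a derivative over \cite{LS}, and appears to be new even for smooth scalar coefficients in smooth domains. The energy estimate of order $\eps$ in \cite{LS}, which uses Dirichlet correctors and smoother data, is of a different kind and is not covered by \eqref{new3}.

Geng, Wang, and Wang \cite{GWW} and Huang and Zhuge \cite{HZ} recently proved uniform boundary observability for scalar equations with Lipschitz coefficients, for eigenvalues up to the orders $\eps^{-1}$ and $\eps^{-4/3}$, respectively. Those papers concern boundary gradients of spectral clusters. The second one rests on a second order expansion, and its threshold is the frequency $\eps^{-2/3}$ that is critical for \eqref{new2}.

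\subsection{Method}
We split the spectra of $T_\eps$ and $T_0$ into dyadic blocks. Distant blocks interact weakly at all times. The interaction of neighbouring blocks at frequency $k$ is controlled by the difference of the resolvents at the point $-k^2$. This gives \eqref{new1}.

For \eqref{new2} we expand that difference one order further. If $N\equiv0$, the main remaining term is a product of two boundary layer energies. At a given moment this product may be large, but its time average is smaller by a factor $k$. This is a form of the hidden boundary regularity of waves \cite{LLT}. As in Kenig, Lin, and Shen \cite{KLS2}, we first transfer a solution of the oscillating problem to the effective problem, and only then use a Rellich type argument. We replace the Rellich identity by a time dependent version of Savar\'e's translation method \cite{Sa}, which works in Lipschitz domains. Oscillating terms are handled by the Steklov smoothing, as in \cite{ZhP,Pa}. When $N\not\equiv0$, we also use the boundedness of odd singular integrals on Lipschitz surfaces \cite{CMM,To}.

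\subsection{Plan of the paper}
Section~\ref{s1} is devoted to the elliptic problem. The hyperbolic results are stated in Section~\ref{s2}. The upper bounds are proved in Section~\ref{s3} and the lower bounds in Section~\ref{s4}.

\subsection{Notation}
We write $D=-i\nabla=(D_1,\dots,D_d)$, $D_0=I$, and $\langle t\rangle=1+|t|$. The indices $\alpha,\beta,\gamma$ run over $0,\dots,d$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2$, the latter also to the operator norm in $L_2$, and $\|\cdot\|_l$ is the norm in $H^l$. Elements of $L_2(\cO)$ and $H^1_0(\cO)$ are extended by zero to $\R^d$. The cell $\Omega$ of $\Gamma$ is a parallelepiped centred at the origin, and $2r_1=\operatorname{diam}\Omega$. A bar denotes the mean over $\Omega$. Constants $C$, including those implied by $O(\cdot)$, depend only on the problem data listed in Subsec.~\ref{ss:op}. Constants $C_s$ may also depend on $s$.

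\section{Homogenization of the elliptic Dirichlet problem}\label{s1}

\subsection{The operator $\Be$}\label{ss:op}
Let $b(D)=\sum_{j=1}^d b_jD_j$, where the $b_j$ are constant $(m\times n)$-matrices and $\alpha_0\le b(\theta)^*b(\theta)\le\alpha_1$ for $|\theta|=1$, with $\alpha_0>0$. Let $g$ be a periodic positive definite $(m\times m)$-matrix function with $g,g^{-1}\in L_\infty$. Let $a_j\in L_q(\Omega)$ and $Q=Q^*\in L_{q/2}(\Omega)$ be periodic $(n\times n)$-matrix functions, where $q=2$ if $d=1$ and $q>d$ if $d\ge2$. The form of \eqref{B} is
\[
\fb_\eps[u,v]=\sum_{\alpha,\beta}(\sG^\eps_{\alpha\beta}D_\beta u,D_\alpha v),
\]
where $\sG_{jl}=b_j^*gb_l$, $\sG_{0l}=a_l$, $\sG_{j0}=a_j^*$ for $j,l\ge1$, and $\sG_{00}=Q+\lambda$.

Put $\mu=1+\sum_j|a_j|+|Q|^{1/2}\in L_q(\Omega)$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{mu}
\|\mu(\cdot+x)\eta\|_{L_2(\Omega)}\le C\|\eta\|_{H^1(\Omega)},\qquad x\in\R^d.
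\end{equation}
Rescaling and summing over cells, we get $\|\mu^\eps\eta\|\le C\|\eta\|_1$ in $\R^d$ for $0<\eps\le1$. Hence the forms $\fb_\eps$ are uniformly bounded on $H^1$. The real number $\lambda$ is assumed to be such that
\begin{equation}\label{coer}
\fb_\eps[u,u]\ge c_*\|Du\|^2,\qquad u\in H^1(\R^d),\quad 0<\eps\le1,
\end{equation}
with some $c_*>0$. The value of $\lambda$ fixed in \cite[Subsec.~1.4]{M1} has this property. If $a_j=0$ and $Q=0$, one may take $\lambda=0$. The operator $\Be$ is generated by $\fb_\eps$ on $H^1_0(\cO)$.

The \textit{problem data} are $d,m,n,q,\alpha_0,\alpha_1,\lambda,c_*$, the norms of $g,g^{-1},a_j,Q$ in the spaces above, the lattice $\Gamma$, and the domain $\cO$.

\subsection{The effective operator and the symbol $N$}
Let $\Lambda,\widetilde\Lambda\in H^1(\Omega)$ be the periodic solutions with zero mean of
\[
b(D)^*g\,(b(D)\Lambda+\mathbf 1_m)=0,\qquad b(D)^*g\,b(D)\widetilde\Lambda+\sum_{j=1}^dD_ja_j^*=0 .
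\]
Put $\widetilde g=g(b(D)\Lambda+\mathbf 1_m)$ and $g^0=\overline{\widetilde g}$. Recall that $\|g^{-1}\|_{L_\infty}^{-1}\le g^0\le\|g\|_{L_\infty}$; see \cite{BSu1}.

To treat all terms at once, set $\chi_0=\widetilde\Lambda$ and $\chi_l=\Lambda b_l$ for $l\ge1$. Define block matrices $\sY$, $\sF$, $\sG^0$ by
\[
\sY_{0\beta}=\delta_{0\beta},\qquad \sY_{j\beta}=\delta_{j\beta}+D_j\chi_\beta\quad(j\ge1),\qquad \sF=\sG\sY,\qquad \sG^0=\overline{\sF}.
\]
The cell problems say that $\sum_{j\ge1}D_j\sF_{j\beta}=0$ for every $\beta$. Testing with $\chi_\gamma$ gives
\begin{equation}\label{cell}
\overline{\sY^*\sG\sY}=\sG^0 .
\end{equation}
We have $\|\chi_\beta\|_{H^1(\Omega)}\le C$, so $\|\mu\chi_\beta\|_{L_2(\Omega)}\le C$ by \eqref{mu}. Moreover,
\begin{equation}\label{int}
|\sG|\le C\mu^2,\qquad |\sG_{j\beta}|\le C\mu\quad(j\ge1),\qquad |\sF|\le C\mu\Bigl(\mu+\sum_\beta|D\chi_\beta|\Bigr),
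\end{equation}
and $\sF_{j\beta}\in L_2(\Omega)$ for $j\ge1$. It follows that $\sY^*\sG\sY$ and $\chi_\gamma^*\sF_{\alpha\beta}$ are bounded in $L_1(\Omega)$.

The effective form is $\fb^0[u,v]=\sum(\sG^0_{\alpha\beta}D_\beta u,D_\alpha v)$. It also satisfies \eqref{coer}; we check this after Lemma~\ref{l:whole}. On $H^1_0(\cO)$ it generates the operator $\Bo$ of \cite[Subsec.~1.6]{M1}. The corresponding differential expression $B^0$ has constant coefficients and principal symbol $A^0(\xi)=b(\xi)^*g^0b(\xi)$. By the Friedrichs inequality, there is $k_0>0$ such that
\begin{equation}\label{equiv}
T_\eps\ge k_0,\quad T_0\ge k_0,\qquad \|T_\eps u\|\asymp\|T_0u\|\asymp\|u\|_1,\quad u\in H^1_0(\cO),
\end{equation}
uniformly in $\eps$.

Following \cite{BSu2}, consider the Hermitian matrix polynomial of degree three
\begin{equation}\label{N}
N(\xi)=b(\xi)^*\;\overline{\bigl(\Lambda^*b(\xi)^*\widetilde g+\widetilde g^{\,*}b(\xi)\Lambda\bigr)}\;b(\xi),\qquad\xi\in\R^d .
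\end{equation}

\begin{condition}\label{cond}
$N(\xi)=0$ for all $\xi\in\R^d$.
\end{condition}

\begin{remark}\label{r:cond}
Condition~\ref{cond} does not restrict $a_j$ and $Q$. It holds in each of the following cases (cf.~\cite{BSu2}).

$1^\circ$. $n=1$ and $g,b_j$ are real. Then $\Lambda$ is imaginary and $\widetilde g$ is real.

$2^\circ$. $g(-x)=g(x)$. Then $\Lambda$ is odd and $\widetilde g$ is even. This covers elasticity in centrally symmetric composites.

$3^\circ$. $m=n$ or $d=1$. Then $b(\xi)^*\widetilde g$ does not depend on $x$, while $\overline\Lambda=0$.
\end{remark}

\subsection{The Steklov smoothing and the corrector}
Put
\[
(S_\eps U)(x)=\av U(x-\eps z)\,dz,\qquad
K_\eps=\sum_\beta\chi_\beta^\eps S_\eps D_\beta=\bigl(\Lambda^\eps b(D)+\widetilde\Lambda^\eps\bigr)S_\eps .
\]
Clearly, $\|(S_\eps-I)U\|\le r_1\eps\|DU\|$. Estimates of the following type are standard \cite{ZhP,Pa}. We include the proof because our coefficients have low integrability.

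\begin{lemma}\label{l:St}
Let $\Psi$ be a periodic matrix function, and let $U,V$ be functions on $\R^d$.

$1^\circ$. $\|\Psi^\eps S_\eps U\|\le C\|\Psi\|_{L_2(\Omega)}\|U\|$.

$2^\circ$. $\|\eps\Psi^\eps D_jS_\eps U\|\le C\|\Psi\|_{H^1(\Omega)}\|U\|$ for $j\ge1$.

$3^\circ$. For $l,l'\in\{0,1\}$,
\[
|(\Psi^\eps S_\eps U,S_\eps V)-(\overline\Psi U,V)|\le C\eps^{l+l'}\|\Psi\|_{L_1(\Omega)}\|D^lU\|\,\|D^{l'}V\|.
\]
Here $D^lU$ means $U$ if $l=0$ and $DU$ if $l=1$.

$4^\circ$. If $\overline\Psi=0$ and $|\Psi|\le\mu\varkappa$ with a periodic $\varkappa\in L_2(\Omega)$, then
\[
|(\Psi^\eps S_\eps U,V)|\le C\eps\|\varkappa\|_{L_2(\Omega)}\|U\|\,\|DV\| .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, for scalar $\Psi\in L_1(\Omega)$ and $W\in L_1(\R^d)$,
\begin{equation}\label{fub}
\int_{\R^d}\Psi^\eps S_\eps W\,dx=\overline\Psi\int_{\R^d}W\,dx .
\end{equation}
Since $|S_\eps U|^2\le S_\eps|U|^2$, this gives $1^\circ$.

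By the divergence theorem, $|\eps D_jS_\eps U(x)|^2\le C\int_{\partial\Omega}|U(x-\eps z)|^2d\Sigma(z)$, where $d\Sigma$ is the surface measure. Hence
\[
\|\eps\Psi^\eps D_jS_\eps U\|^2\le C\int_{\R^d}|U(y)|^2\int_{\partial\Omega}|\Psi(y/\eps+z)|^2\,d\Sigma(z)\,dy ,
\]
and $2^\circ$ follows from the trace theorem.

For fixed $x$, put $U_z=U(x-\eps z)$ and $V_z=V(x-\eps z)$. At the point $x$ we have
\[
\langle\Psi^\eps S_\eps U,S_\eps V\rangle=\av\langle\Psi^\eps U_z,V_z\rangle\,dz-\av\langle\Psi^\eps(U_z-S_\eps U),V_z-S_\eps V\rangle\,dz .
\]
By \eqref{fub}, the first term integrates to $(\overline\Psi U,V)$. By the Poincar\'e inequality in $\Omega$, the second is at most $C\eps^{l+l'}|\Psi^\eps|(S_\eps|D^lU|^2)^{1/2}(S_\eps|D^{l'}V|^2)^{1/2}$. The Cauchy inequality and \eqref{fub} yield $3^\circ$.

Finally, if $\overline\Psi=0$, then
\[
(\Psi^\eps S_\eps U,V)=\int_{\R^d}\av\bigl\langle\Psi(y/\eps+z)U(y),\,V(y+\eps z)-S_\eps V(y)\bigr\rangle\,dz\,dy .
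\]
By \eqref{mu} and the Poincar\'e inequality, the inner integral is bounded by
$C\eps\|\varkappa\|_{L_2(\Omega)}|U(y)|\,(S_\eps|DV|^2)(y)^{1/2}$. This proves $4^\circ$.
\end{proof}

In particular, for $U,V\in H^1(\R^d)$ and $0<\eps\le1$,
\begin{equation}\label{K}
\|K_\eps U\|+\|\eps K_\eps U\|_1\le C\|U\|_1,\qquad |(K_\eps U,V)|\le C\eps\|U\|_1\|DV\| .
\end{equation}

\subsection{The first order approximation in $\R^d$}
For $U\in C_0^\infty(\R^d)$, put $w_U=S_\eps U+\eps K_\eps U$.

\begin{lemma}\label{l:whole}
Let $U,V\in C_0^\infty(\R^d)$, $\eta\in H^1(\R^d)$, and $0<\eps\le1$. Then
\begin{align}
\fb_\eps[w_U,\eta]&=\fb^0[S_\eps U,\eta]+O\bigl(\eps\|U\|_2\|\eta\|_1\bigr),\label{res1}\\
\fb_\eps[w_U,w_V]&=\fb^0[S_\eps U,S_\eps V]+\eps(N(D)U,V)+O\bigl(\eps\|U\|_1\|V\|_1+\eps^2\|U\|_2\|V\|_2\bigr).\label{res2}
\end{align}
\end{lemma}

\begin{proof}
For every $\alpha$, including $\alpha=0$,
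\begin{equation}\label{jet}
D_\alpha w_U=\sum_\beta\sY^\eps_{\alpha\beta}S_\eps D_\beta U+\eps\sum_\gamma\chi_\gamma^\eps S_\eps D_\alpha D_\gamma U .
\end{equation}
By \eqref{int}, Lemma~\ref{l:St}($1^\circ$) for $\mu\chi_\gamma$, and the bound $\|\mu^\eps\eta\|\le C\|\eta\|_1$, the second sum contributes $O(\eps\|U\|_2\|\eta\|_1)$ to $\fb_\eps[w_U,\eta]$. The first sum contributes
\[
\fb^0[S_\eps U,\eta]+\sum_{\alpha,\beta}(\Psi_{\alpha\beta}^\eps S_\eps D_\beta U,D_\alpha\eta),\qquad \Psi=\sF-\sG^0 .
\]
Here $\overline\Psi=0$, so Lemma~\ref{l:St}($4^\circ$) applies to the terms with $\alpha=0$. Since $\sum_{j\ge1}D_j\Psi_{j\beta}=0$, the other terms add up to $\sum_{j\ge1,\beta}(\Psi^\eps_{j\beta}S_\eps D_jD_\beta U,\eta)$, and the same estimate applies. This proves \eqref{res1}.

Now insert \eqref{jet} for both $U$ and $V$ into $\fb_\eps[w_U,w_V]$. By \eqref{cell} and Lemma~\ref{l:St}($3^\circ$) with $l=l'=1$, applied to $\sY^*\sG\sY-\sG^0$, the product of the first sums equals $\fb^0[S_\eps U,S_\eps V]+O(\eps^2\|U\|_2\|V\|_2)$. The product of the second sums is $O(\eps^2\|U\|_2\|V\|_2)$ by \eqref{int} and Lemma~\ref{l:St}($1^\circ$). One of the two cross terms is
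\[
\eps\sum\bigl((\chi_\gamma^*\sF_{\alpha\beta})^\eps S_\eps D_\beta U,S_\eps D_\alpha D_\gamma V\bigr)
=\eps\sum\bigl(\overline{\chi_\gamma^*\sF_{\alpha\beta}}\,D_\alpha D_\beta D_\gamma U,V\bigr)+O(\eps^2\|U\|_2\|V\|_2),
\]
by Lemma~\ref{l:St}($3^\circ$) with $l=1$, $l'=0$. The other has the same form, with the adjoint coefficients. We have $\sF_{jl}=b_j^*\widetilde gb_l$ and $\chi_l=\Lambda b_l$ for $j,l\ge1$. So the terms with $\alpha,\beta,\gamma\ge1$ add up to $\eps(N(D)U,V)$. The remaining terms contain at most two derivatives and are $O(\eps\|U\|_1\|V\|_1)$.
\end{proof}

As $\eps\to0$, we have $w_U\to U$ in $L_2$ and $\fb_\eps[w_U,w_U]\to\fb^0[U,U]$. Therefore $\fb^0$ inherits \eqref{coer}, by the lower semicontinuity of $\|Du\|$.

\subsection{The boundary layer energy}
Since $\cO$ is Lipschitz, there are finitely many real functions $\zeta_\nu\in C_0^\infty(\R^d)$ with $\sum_\nu\zeta_\nu=1$ on $\operatorname{clos}\cO$, unit balls $\mathcal B_\nu$ with centres $y_\nu$, and a number $\eps_1\in(0,1]$ such that
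\begin{equation}\label{cone}
\dist(x+\eps y,\R^d\setminus\cO)\ge(r_1+1)\eps\quad\text{for }x\in\operatorname{clos}\cO\cap\supp\zeta_\nu,\ y\in\mathcal B_\nu,\ 0<\eps\le\eps_1 .
\end{equation}
Indeed, in a chart where $\cO$ lies above a Lipschitz graph, one takes for $y_\nu$ a long vertical vector. \textit{From now on $0<\eps\le\eps_1$.}

Write $\delta_{\eps y}U=U(\cdot-\eps y)-U$. Fix $\rho\in C_0^\infty(\{|y|<1\})$ with $\int\rho=1$. For $u\in H^1_0(\cO)$, put
\[
\cE_\eps(u)^2=\sum_\nu\int_{\mathcal B_\nu}\|\delta_{\eps y}(\zeta_\nu u)\|_1^2\,dy,\qquad
u^\circ=\sum_\nu\int_{\mathcal B_\nu}\rho(y-y_\nu)\,(\zeta_\nu u)(\cdot-\eps y)\,dy .
\]
By \eqref{cone}, $u^\circ$ and $S_\eps u^\circ$ belong to $C_0^\infty(\cO)$ and vanish within distance $\eps$ of $\partial\cO$. In particular, $w_{u^\circ}\in H^1_0(\cO)$. Since $\int D_j\rho=0$, we have
\[
\eps D_ju^\circ=\sum_\nu\int_{\mathcal B_\nu}(D_j\rho)(y-y_\nu)\,\delta_{\eps y}(\zeta_\nu u)\,dy,\qquad j\ge1.
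\]
This formula and the definition of $u^\circ$ give
\begin{equation}\label{circ}
\|u-u^\circ\|_1+\eps\|Du^\circ\|_1\le C\cE_\eps(u),\qquad \|u-u^\circ\|+\eps\|u^\circ\|_1\le C\eps\|u\|_1 .
\end{equation}

\begin{lemma}\label{l:hid}
$1^\circ$. If $u\in\Dom\Bo$, then $\cE_\eps(u)^2\le C\eps\|\Bo u\|\,\|u\|_1$.

$2^\circ$. Let $v\in C^2(\mathcal I;\Dom\Bo)$ on a compact interval $\mathcal I$, and put $F=v''+\Bo v$. Then
\[
\int_{\mathcal I}\cE_\eps(v)^2d\tau\le C\eps\max_{\mathcal I}\|v'\|\|v\|_1+C\int_{\mathcal I}\Bigl(\eps\bigl(\|F\|+\|v\|_1\bigr)\|v\|_1+\eps^2\|v'\|_1^2\Bigr)d\tau .
\]
\end{lemma}

\begin{proof}
Let $U=\zeta_\nu u$, $y\in\mathcal B_\nu$, and $\delta=\delta_{\eps y}$. Then $U\in\Dom\Bo$ and $\Bo U=\zeta_\nu\Bo u+[B^0,\zeta_\nu]u$, where the commutator is of first order. By \eqref{cone}, $\delta U\in H^1_0(\cO)$. The form $\fb^0$ is translation invariant, so $\fb^0[U+\delta U,U+\delta U]=\fb^0[U,U]$. Hence
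\begin{equation}\label{sav}
c\|\delta U\|_1^2\le\fb^0[\delta U,\delta U]=-2\re(\Bo U,\delta U).
\end{equation}
Since $\|\delta U\|\le C\eps\|u\|_1$ and $\|u\|_1\le C\|\Bo u\|$, we obtain $1^\circ$.

For $U=\zeta_\nu v(\tau)$ we have $\Bo U=F_\nu-U''$ with $\|F_\nu\|\le C(\|F\|+\|v\|_1)$. Translations preserve the $L_2$-norm, so $-2\re(U',\delta U')=\|\delta U'\|^2$. Thus the right-hand side of \eqref{sav} equals
\[
-2\re(F_\nu,\delta U)+2\frac{d}{d\tau}\re(U',\delta U)+\|\delta U'\|^2 .
\]
Integrating in $\tau$ and $y$ and summing over $\nu$, we obtain $2^\circ$.
\end{proof}

\subsection{Approximation of the resolvent}
For $k\ge k_0$, put $R_\eps=(\Be+k^2)^{-1}$ and $R_0=(\Bo+k^2)^{-1}$. If $u=R_0f$, then by the spectral theorem and Lemma~\ref{l:hid}($1^\circ$),
\begin{equation}\label{apr}
\|\Bo u\|+k\|u\|_1+k^2\|u\|\le C\|f\|,\qquad \cE_\eps(u)\le C(\eps/k)^{1/2}\|f\| .
\end{equation}
Set $\cF(f)=\cE_\eps(R_0f)+\eps\|f\|$. Then
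\begin{equation}\label{F}
\cF(f)\le C(\eps/k)^{1/2}\|f\|,\qquad k_0\le k\le\eps^{-1}.
\end{equation}

\begin{proposition}\label{p:second}
Let $k_0\le k\le\eps^{-1}$ and $f,h\in L_2(\cO)$. Put $u=R_0f$ and $v=R_0h$. Then
\begin{equation}\label{H1}
\|R_\eps f-(I+\eps K_\eps)u\|_{H^1(\cO)}\le C\cF(f)
\end{equation}
and
\begin{equation}\label{second}
\begin{split}
((R_\eps-R_0)f,h)={}&\eps(K_\eps u^\circ,h)+\eps(f,K_\eps v^\circ)-\eps(N(D)u^\circ,v^\circ)\\
&+O\bigl(\cF(f)\cF(h)+\eps k^{-2}\|f\|\|h\|\bigr).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Write $\fb_{\eps,k}=\fb_\eps+k^2(\cdot,\cdot)$, $\fb^0_k=\fb^0+k^2(\cdot,\cdot)$, and $|\eta|_k=\|\eta\|_1+k\|\eta\|$. Both forms are equivalent to $|\cdot|_k^2$ on $H^1_0(\cO)$. Put $\hat u=S_\eps u^\circ$ and $w=w_{u^\circ}$, and define $\hat v$ and $w'=w_{v^\circ}$ in the same way. By \eqref{circ}, \eqref{apr}, and \eqref{K},
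\begin{equation}\label{small}
|u-u^\circ|_k+|u-\hat u|_k+\eps\|u^\circ\|_2+\eps k\|K_\eps u^\circ\|\le C\cF(f).
\end{equation}
For $\eta\in H^1_0(\cO)$,
\[
\fb_{\eps,k}[R_\eps f-w,\eta]=\fb_k^0[u-\hat u,\eta]+\bigl(\fb^0[\hat u,\eta]-\fb_\eps[w,\eta]\bigr)-\eps k^2(K_\eps u^\circ,\eta).
\]
By \eqref{res1} and \eqref{small}, this is $O(\cF(f)|\eta|_k)$. Therefore
\begin{equation}\label{en}
|R_\eps f-w|_k\le C\cF(f).
\end{equation}
Since $w-(I+\eps K_\eps)u=\hat u-u+\eps K_\eps(u^\circ-u)$, estimate \eqref{H1} follows from \eqref{K} and \eqref{small}.

Next, we have the identities
\begin{align*}
(R_\eps f,h)&=(w,h)+(f,w')-\fb_{\eps,k}[w,w']+\fb_{\eps,k}[R_\eps f-w,R_\eps h-w'],\\
(R_0f,h)&=(\hat u,h)+(f,\hat v)-\fb^0_k[\hat u,\hat v]+\fb^0_k[u-\hat u,v-\hat v].
\end{align*}
The last term in each line is $O(\cF(f)\cF(h))$, by \eqref{en} and \eqref{small}. By \eqref{res2}, \eqref{circ}, \eqref{apr}, and \eqref{small},
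\[
\fb_\eps[w,w']-\fb^0[\hat u,\hat v]=\eps(N(D)u^\circ,v^\circ)+O\bigl(\cF(f)\cF(h)+\eps k^{-2}\|f\|\|h\|\bigr).
\]
Finally, both estimates in \eqref{K} give
\[
k^2|(w,w')-(\hat u,\hat v)|\le Ck^2\eps^2\|u\|_1\|v\|_1\le C\eps^2\|f\|\|h\|\le C\cF(f)\cF(h).
\]
Subtracting the two identities, we arrive at \eqref{second}.
\end{proof}

The next lemma is needed only if Condition~\ref{cond} fails. It relies on the following extension of the Coifman--McIntosh--Meyer theorem \cite{CMM}, which is a special case of a theorem of Tolsa \cite{To}.

\textit{Let $d\ge2$. Let $\mathcal K\in C^2(\R^d\setminus\{0\})$ be odd, with $|\nabla^l\mathcal K(x)|\le M|x|^{1-d-l}$ for $l=0,1,2$. Then the operators $\phi\mapsto\int_{\partial\cO\cap\{|x-y|>\delta\}}\mathcal K(x-y)\phi(y)\,d\Sigma(y)$ are bounded in $L_2(\partial\cO)$, uniformly in $\delta>0$.}

By the uniform boundedness principle, their norms do not exceed $C(\cO)M$.

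\begin{lemma}\label{l:N}
Under the assumptions of Proposition~\ref{p:second}, $|(N(D)u^\circ,v^\circ)|\le Ck^{-1}\|f\|\|h\|$.
\end{lemma}

\begin{proof}
By Remark~\ref{r:cond}, we may assume that $d\ge2$.

\textit{Step 1.} In $\cO$ we have $(A^0(D)+k^2)u=f_1$, where $\|f_1\|\le C\|f\|$ by \eqref{apr}. We claim that the zero extension of $u$ satisfies
\begin{equation}\label{layer}
(A^0(D)+k^2)u=f_1+\phi\,d\Sigma\quad\text{in }\R^d,\qquad \|\phi\|_{L_2(\partial\cO)}\le Ck^{-1/2}\|f\| .
\end{equation}
The functional $\ell(\eta)=(g^0b(D)u,b(D)\eta)+k^2(u,\eta)-(f_1,\eta)$ on $H^1(\cO)$ vanishes on $H^1_0(\cO)$. Let $\cO_\delta=\{x\in\cO:\dist(x,\partial\cO)<\delta\}$ and $\vartheta_\delta=(1-\dist(\cdot,\partial\cO)/\delta)_+$. For $\eta\in C_0^\infty(\R^d)$,
\[
|\ell(\eta)|=|\ell(\vartheta_\delta\eta)|\le C\delta^{-1}\|Du\|_{L_2(\cO_\delta)}\|\eta\|_{L_2(\cO_\delta)}+o(1),\qquad\delta\to0 .
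\]
The function $u^\circ$ constructed with $\delta$ in place of $\eps$ vanishes on $\cO_\delta$. So \eqref{circ} and \eqref{apr} give $\|Du\|_{L_2(\cO_\delta)}\le C(\delta/k)^{1/2}\|f\|$. Also $\limsup_{\delta\to0}\delta^{-1/2}\|\eta\|_{L_2(\cO_\delta)}\le C\|\eta\|_{L_2(\partial\cO)}$. Thus $|\ell(\eta)|\le Ck^{-1/2}\|f\|\|\eta\|_{L_2(\partial\cO)}$, which proves \eqref{layer}. Let $h_1$ and $\phi'$ be the corresponding objects for $v$.

\textit{Step 2.} Let $\mathcal G=e^{-\eps^2|D|^2}$. Writing $u=u^\circ+(u-u^\circ)$ and using \eqref{small}, we get
\[
\|\mathcal Gu-u^\circ\|_1+\eps\|\mathcal Gu\|_2\le C\cF(f).
\]
The form $(N(D)U,V)$ is bounded on $H^1\times H^2$ and on $H^2\times H^1$. Hence
\[
|(N(D)u^\circ,v^\circ)-(N(D)\mathcal Gu,\mathcal Gv)|\le C\eps^{-1}\cF(f)\cF(h)\le Ck^{-1}\|f\|\|h\| .
\]

\textit{Step 3.} By \eqref{layer},
\[
(N(D)\mathcal Gu,\mathcal Gv)=\bigl(\mathcal M(D)(f_1+\phi\,d\Sigma),\,h_1+\phi'd\Sigma\bigr),
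\]
where $\mathcal M(\xi)=e^{-2\eps^2|\xi|^2}(A^0(\xi)+k^2)^{-1}N(\xi)(A^0(\xi)+k^2)^{-1}$. This is an odd Hermitian Schwartz symbol. Since $k\le\eps^{-1}$, it satisfies $|\nabla^l\mathcal M(\xi)|\le C_l(k+|\xi|)^{-1-l}$ for all $l$. Consequently
\[
\|\mathcal M(D)f_1\|\le Ck^{-1}\|f\|,\qquad \|\mathcal M(D)f_1\|_1\le C\|f\| .
\]
The trace inequality $\|\eta\|^2_{L_2(\partial\cO)}\le C\|\eta\|\|\eta\|_1$ now gives $\|\mathcal M(D)f_1\|_{L_2(\partial\cO)}\le Ck^{-1/2}\|f\|$. The same holds for $h_1$. This bounds the three terms that contain $f_1$ or $h_1$ by $Ck^{-1}\|f\|\|h\|$.

The convolution kernel $\mathcal K$ of $\mathcal M(D)$ is smooth and odd. A dyadic decomposition in $\xi$ gives, uniformly in $\eps$ and $k$,
\[
|\nabla^l\mathcal K(x)|\le C\sum_{j\in\mathbb Z}2^{j(d-1+l)}(1+2^j|x|)^{-d-2}\le C|x|^{1-d-l},\qquad l=0,1,2.
\]
By the theorem quoted above, the fourth term is at most $C\|\phi\|_{L_2(\partial\cO)}\|\phi'\|_{L_2(\partial\cO)}\le Ck^{-1}\|f\|\|h\|$.
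\end{proof}

\begin{theorem}\label{t:res}
Let $\cO$ be a bounded Lipschitz domain. For $0<\eps\le\eps_1$ and $k\ge k_0$,
\begin{equation}\label{res}
\|(\Be+k^2)^{-1}-(\Bo+k^2)^{-1}\|\le C\eps k^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
If $k>\eps^{-1}$, the left-hand side is at most $2k^{-2}\le2\eps k^{-1}$. Otherwise, every term in \eqref{second} is $O(\eps k^{-1}\|f\|\|h\|)$, by \eqref{K}, \eqref{apr}, \eqref{F}, and Lemma~\ref{l:N}.
\end{proof}

For $\partial\cO\in C^{1,1}$, estimate \eqref{res} is contained in \cite{MSu}.

\section{The hyperbolic problem. Main results}\label{s2}

In this section $\cO$ is a bounded Lipschitz domain, and the assumptions of Subsec.~\ref{ss:op} are in force. Upper bounds are stated for all $t\in\R$ and $0<\eps\le\eps_1$.

\subsection{Main results in operator terms}
For $\sigma\in\{0,1\}$, put
\[
\Delta_\sigma(t)=T_\eps^{-\sigma}e^{itT_\eps}-T_0^{-\sigma}e^{itT_0}.
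\]
Then $2\mathcal C_\eps(t)=\Delta_0(t)+\Delta_0(-t)$ and $2i\mathcal S_\eps(t)=\Delta_1(t)-\Delta_1(-t)$.

\begin{theorem}\label{t:main}
Let $\sigma\in\{0,1\}$, $r\ge0$, and $s=\sigma+r$. The estimate
\begin{equation}\label{main}
\|\Delta_\sigma(t)T_0^{-r}\|\le C_s\Theta_s(\eps,t)
\end{equation}
holds in each of the following cases.

$1^\circ$. $0<s\le2$ and $\Theta_s=(\eps\langle t\rangle)^{s/2}$.

$2^\circ$. Condition~\ref{cond} is satisfied, $0<s\le3/2$, and $\Theta_s=(\eps\langle t\rangle)^{\min\{s,1\}}+(\eps^2\langle t\rangle)^{s/3}$.
\end{theorem}

The endpoints $s=2$ and $s=3/2$ give \eqref{new1} and \eqref{new2}. Since $\mathcal S_\eps(t)=\int_0^t\mathcal C_\eps(\tau)\,d\tau$, estimate \eqref{new1} also implies $\|\mathcal S_\eps(t)(\Bo)^{-1}\|\le C\eps|t|$. So both estimates \eqref{old} are improved for all $t$.

To approximate the flux, we use the operator $G_\eps=\widetilde g^{\,\eps}S_\eps b(D)+g^\eps(b(D)\widetilde\Lambda)^\eps S_\eps$.

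\begin{theorem}\label{t:corr}
In either case of Theorem~\ref{t:main}, suppose that $s>1/2$. Then
\begin{align}
\bigl\|\bigl(T_\eps^{-1-\sigma}e^{itT_\eps}-(I+\eps K_\eps)T_0^{-1-\sigma}e^{itT_0}\bigr)T_0^{-r}\bigr\|_{L_2(\cO)\to H^1(\cO)}&\le C_s(\eps^{1/2}+\Theta_s),\label{corr}\\
\bigl\|\bigl(g^\eps b(D)T_\eps^{-1-\sigma}e^{itT_\eps}-G_\eps T_0^{-1-\sigma}e^{itT_0}\bigr)T_0^{-r}\bigr\|_{L_2(\cO)\to L_2(\cO)}&\le C_s(\eps^{1/2}+\Theta_s).\label{flux}
\end{align}
\end{theorem}

The choice $\sigma=0$, $r=1$ gives \eqref{new3}. For $\sigma=0$, $r=2$, the bound is $C(\eps^{1/2}+\eps|t|)$. Under Condition~\ref{cond}, the order $\eps^{1/2}$ at fixed $t$ is already reached for $\sigma=0$, $r=3/4$. The choice $\sigma=1$, $r=0$ approximates $\cos(tT_\eps)\Be^{-1}$ from $L_2$ to $H^1$, without the extra factor $(\Bo)^{-1}$ of \cite[Theorem~2.3]{M1}.

\begin{remark}
In \cite{M1}, the corrector is applied to a Sobolev extension $P_\cO u$, whereas we extend $u$ by zero. On $\cO$, the function $K_\eps U$ depends only on the values of $U$ within distance $r_1\eps$ of $\cO$. Hence, for $u\in H^2(\cO)\cap H^1_0(\cO)$, Lemma~\ref{l:St} gives
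\[
\|\eps K_\eps(P_\cO u-u)\|_{H^1(\cO)}\le C\|P_\cO u\|_{H^1(\{\dist(x,\partial\cO)<r_1\eps\})}\le C\eps^{1/2}\|u\|_{H^2(\cO)} .
\]
So, if $\partial\cO\in C^{1,1}$ and $s\ge1$, estimate \eqref{corr} holds with either corrector.
\end{remark}

\subsection{Homogenization of the first initial-boundary value problem}
Let $u_\eps$ solve
\[
\partial_t^2u_\eps=-B_\eps u_\eps+F,\qquad u_\eps|_{\partial\cO}=0,\qquad u_\eps|_{t=0}=\varphi,\qquad\partial_tu_\eps|_{t=0}=\psi ,
\]
and let $u_0$ solve the same problem with $B^0$ in place of $B_\eps$. Put $\cH^r=\Dom T_0^r$. Then $\cH^1=H^1_0(\cO)$, and $\cH^{1/2}=[L_2,H^1_0]_{1/2}$ is the Lions--Magenes space $H^{1/2}_{00}(\cO)$.

\begin{theorem}\label{t:sol}
$1^\circ$. Let $s=2$, or let $s=3/2$ and Condition~\ref{cond} hold. Suppose that $\varphi\in H^s(\cO)\cap H^1_0(\cO)$, $\psi\in\cH^{s-1}$, and $F\in L_{1,\mathrm{loc}}(\R;\cH^{s-1})$. Then
\[
\|u_\eps(t)-u_0(t)\|\le C\eps\langle t\rangle\bigl(\|\varphi\|_{H^s(\cO)}+\|\psi\|_{\cH^{s-1}}+\|F\|_{L_1((0,t);\cH^{s-1})}\bigr).
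\]

$2^\circ$. Suppose that $\varphi=0$, $\psi\in H^1_0(\cO)$, and $F\in L_{1,\mathrm{loc}}(\R;H^1_0(\cO))$. Then
\begin{multline*}
\|u_\eps(t)-(I+\eps K_\eps)u_0(t)\|_{H^1(\cO)}+\|\partial_tu_\eps(t)-\partial_tu_0(t)\|+\|g^\eps b(D)u_\eps(t)-G_\eps u_0(t)\|_{L_2(\cO)}\\
\le C(\eps\langle t\rangle)^{1/2}\bigl(\|\psi\|_1+\|F\|_{L_1((0,t);H^1)}\bigr).
\end{multline*}
\end{theorem}

\begin{proof}
The map $u\mapsto(\Bo)^{-1}B^0u$ is bounded from $H^1(\cO)$ to $\cH^1$ and from $H^2(\cO)$ to $\cH^2$, and it is the identity on $H^1_0(\cO)$. By interpolation, $\|T_0^s\varphi\|\le C\|\varphi\|_{H^s(\cO)}$. It remains to apply Theorems~\ref{t:main} and~\ref{t:corr} to Duhamel's formula.
\end{proof}

\subsection{Sharpness of the results}
Let $n=1$ and $B_\eps=D^*g^\eps D$. For small $\xi$, the lowest eigenvalue $E(\xi)$ of the operator $(D+\xi)^*g(D+\xi)$ with periodic conditions is simple and analytic:
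\[
E(\xi)=\langle g^0\xi,\xi\rangle+E_3(\xi)+E_4(\xi)+\dots,
\]
where $E_p$ is homogeneous of degree $p$. Here $E_3=N$; see \cite{BSu2}. Indeed, the eigenfunction with mean $1$ is $1+\Lambda\xi+O(|\xi|^2)$ in $H^1(\Omega)$, so the Rayleigh quotient of $1+\Lambda\xi$ gives $E(\xi)$ up to $O(|\xi|^4)$.

\begin{theorem}\label{t:sharp}
Let $n=1$ and $B_\eps=D^*g^\eps D$. Put $\kappa=1/2$ if $N\not\equiv0$, and $\kappa=2/3$ if $N\equiv0$ and $E_4\not\equiv0$. In both cases there is $t_0>0$ such that, for $0<|t|<t_0$ and $0\le r\le2$,
\[
\limsup_{\eps\to0}\eps^{-\kappa r}\|\mathcal C_\eps(t)T_0^{-r}\|>0,\qquad
\limsup_{\eps\to0}\eps^{-\kappa(r+1)}\|\mathcal S_\eps(t)T_0^{-r}\|>0 .
\]
Both cases occur. The second occurs in every dimension, for
\begin{equation}\label{ex}
\Gamma=(2\pi\mathbb Z)^d,\qquad g(x)=(1+\tfrac12\cos x_1)^{-1}\mathbf 1_d .
\end{equation}
\end{theorem}

Thus the power of $\eps$ in Theorem~\ref{t:main} is exact for every $s$, in both $1^\circ$ and $2^\circ$. In particular, the order $O(\eps)$ fails for $s<2$ in the first case and for $s<3/2$ in the second. This is the counterpart for a domain of the sharpness results of \cite{DSu1,DSu2}.

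\begin{theorem}\label{t:time}
Let $d=n=1$, $\cO=(0,1)$, and $B_\eps=Dg^\eps D$ with $g$ from \eqref{ex}. Let $\varphi(x)=\sqrt2\sin\pi x$. Along the sequence $\eps=(2\pi l+\pi/2)^{-1}$, $l\to\infty$, we have for every $t>0$
\[
\liminf\eps^{-1}\|\mathcal C_\eps(t)\varphi\|\ge\frac{\pi t}{2}|\sin\pi t|,\qquad
\liminf\eps^{-1}\|\mathcal S_\eps(t)\varphi\|\ge\frac t2|\cos\pi t|-\frac1{2\pi} .
\]
\end{theorem}

So $1+|t|$ in \eqref{new1} and \eqref{new2} cannot be replaced by $o(|t|)$, whatever power of $\Bo$ is used. In particular, the growth $(1+|t|)^{1/2}$, which holds in $\R^d$ when $N\equiv0$, is false in a domain. The cause is the shift of order $\eps$ of the Dirichlet eigenvalues, a boundary effect studied in \cite{MV}.

\begin{remark}
For systems in $\R^d$, the exponent $3/2$ is also known under the weaker assumption that only the diagonal part of $N$ with respect to $A^0(\xi)$ vanishes, provided the eigenvalues of $A^0(\xi)$ have constant multiplicities \cite{DSu1,DSu2}. For such systems we prove only \eqref{new1}. We make no claim of optimality for Theorem~\ref{t:corr}.
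\end{remark}

\section{Proof of Theorems \ref{t:main} and \ref{t:corr}}\label{s3}

For $j\ge0$, put $k_j=2^jk_0$. Let $P_j$ and $P_j^0$ be the spectral projections of $T_\eps$ and $T_0$ for the interval $[k_j,k_{j+1})$. Put $\Pi_j=\sum_{l\ge j+2}P_l$ and $\Pi_j^0=\sum_{l\ge j+2}P_l^0$. In Subsec.~\ref{ss:far} and~\ref{ss:near} we write $k=k_j$, and $R_\eps$, $R_0$ are the resolvents for this $k$.

\subsection{Distant blocks}\label{ss:far}

\begin{lemma}\label{l:far}
$\|\Pi_jP_j^0\|+\|P_j\Pi_j^0\|\le C\min\{1,\eps k_j\}$.
\end{lemma}

\begin{proof}
For $Y=\Pi_jP_j^0$ we have
\[
Y=\bigl(R_\eps Y-\Pi_j(R_\eps-R_0)P_j^0\bigr)(\Bo+k^2)P_j^0 .
\]
Here $\|R_\eps\Pi_j\|\le(17k^2)^{-1}$ and $\|(\Bo+k^2)P_j^0\|\le5k^2$. By \eqref{res}, $\|Y\|\le\frac5{17}\|Y\|+C\eps k$. Also $\|Y\|\le1$. For $\Pi_j^0P_j$, exchange the roles of the two operators.
\end{proof}

\subsection{Neighbouring blocks}\label{ss:near}
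Let $|l-j|\le1$ and $Y=P_lP_j^0$, regarded as an operator from $\Ran P_j^0$ to $\Ran P_l$. On these subspaces $T_0$ and $T_\eps$ have spectra in $[k/2,4k]$. Put
\begin{equation}\label{X}
X=\Be Y-Y\Bo=-(\Be+k^2)P_l(R_\eps-R_0)P_j^0(\Bo+k^2)
\end{equation}
and
\[
W(t)=\int_0^te^{i(t-\tau)T_\eps}Xe^{i\tau T_0}\,d\tau .
\]
By \eqref{res},
\begin{equation}\label{Wgen}
\|X\|\le C\eps k^3,\qquad\|W(t)\|\le C|t|\eps k^3 .
\end{equation}
The key to \eqref{new2} is the following improvement.

\begin{lemma}\label{l:key}
If Condition~\ref{cond} holds and $k\le\eps^{-1}$, then $\|W(t)\|\le C\langle t\rangle(\eps k^2+\eps^2k^4)$.
\end{lemma}

\begin{proof}
Take unit vectors $u_*\in\Ran P_j^0$ and $v_*\in\Ran P_l$. Define the functions of $\tau$
\[
u=e^{i\tau T_0}u_*,\quad v_\eps=e^{i(\tau-t)T_\eps}v_*,\quad f=(\Bo+k^2)u,\quad h=(\Be+k^2)v_\eps,\quad v=R_0h .
\]
By \eqref{X},
\begin{equation}\label{Wform}
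(W(t)u_*,v_*)=-\int_0^t((R_\eps-R_0)f,h)\,d\tau .
\end{equation}
By \eqref{equiv}, $f$ and $h$ belong to $H^1_0(\cO)$, and
\[
\|\partial_\tau^pf\|+\|\partial_\tau^ph\|\le Ck^{2+p}\quad(p=0,1,2),\qquad\|f\|_1+\|h\|_1\le Ck^3 .
\]
By \eqref{apr},
\begin{equation}\label{vb}
\|v\|_1+\|v'\|\le Ck,\qquad\|v'\|_1\le Ck^2,
\end{equation}
and the same bounds hold for $u=R_0f$. By \eqref{K} and \eqref{circ},
\[
\eps|(K_\eps u^\circ,h)|+\eps|(f,K_\eps v^\circ)|\le C\eps^2\bigl(\|u\|_1\|h\|_1+\|f\|_1\|v\|_1\bigr)\le C\eps^2k^4 .
\]
Since $N\equiv0$, formula \eqref{second} gives
\begin{equation}\label{point}
|((R_\eps-R_0)f,h)|\le C\bigl(\cE_\eps(u)^2+\cE_\eps(v)^2+\eps k^2+\eps^2k^4\bigr).
\end{equation}

The function $u$ solves $u''+\Bo u=0$. The function $v$ solves the same equation approximately. Indeed, $\Bo v=h-k^2v=-v_\eps''+k^2(v_\eps-v)$ and $v-v_\eps=(R_0-R_\eps)h$. Therefore
\[
v''+\Bo v=(R_0-R_\eps)(h''-k^2h),
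\]
and the norm of this function is at most $C\eps k^3$, by \eqref{res}. Let $\mathcal I$ be the interval between $0$ and $t$. Lemma~\ref{l:hid}($2^\circ$) and \eqref{vb} yield
\[
\int_{\mathcal I}\bigl(\cE_\eps(u)^2+\cE_\eps(v)^2\bigr)d\tau\le C\eps k^2+C|t|(\eps k^2+\eps^2k^4).
\]
Together with \eqref{Wform} and \eqref{point}, this proves the lemma.
\end{proof}

Put $\omega(k)=\langle t\rangle\eps k^2$ in case $1^\circ$ of Theorem~\ref{t:main}, and $\omega(k)=\langle t\rangle(\eps k+\eps^2k^3)$ in case $2^\circ$.

\begin{lemma}\label{l:near}
If $|l-j|\le1$, then $\|P_l\Delta_\sigma(t)P_j^0\|\le Ck_j^{-\sigma}\min\{1,\omega(k_j)\}$.
\end{lemma}

\begin{proof}
The bound $Ck^{-\sigma}$ is obvious, and it suffices when $k>\eps^{-1}$. Let $k\le\eps^{-1}$. For any operator $Z$ from $\Ran P_j^0$ to $\Ran P_l$,
\begin{equation}\label{syl}
Z=\int_0^\infty e^{-xT_\eps}(T_\eps Z+ZT_0)e^{-xT_0}dx,\qquad\text{so}\qquad\|Z\|\le k^{-1}\|T_\eps Z+ZT_0\| .
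\end{equation}
For $Z_1=T_\eps Y-YT_0$ we have $T_\eps Z_1+Z_1T_0=X$. Hence $\|Z_1\|\le C\eps k^2$. Next,
\[
Z_2:=P_l\Delta_0(t)P_j^0=e^{itT_\eps}Y-Ye^{itT_0}=i\int_0^te^{i(t-\tau)T_\eps}Z_1e^{i\tau T_0}d\tau ,
\]
so $T_\eps Z_2+Z_2T_0=iW(t)$. By \eqref{syl}, together with \eqref{Wgen} in case $1^\circ$ and Lemma~\ref{l:key} in case $2^\circ$, we get $\|Z_2\|\le C\omega(k)$. This settles the case $\sigma=0$. For $\sigma=1$, use the identity
\[
P_l\Delta_1(t)P_j^0=T_\eps^{-1}Z_2-T_\eps^{-1}Z_1T_0^{-1}e^{itT_0}
\]
and the inequality $\eps k\le C\omega(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $Z=\Delta_\sigma(t)T_0^{-r}$. In the weak sense,
\[
Z=\sum_{|l-j|\le1}P_lZP_j^0+\sum_j\Pi_jZP_j^0+\sum_jP_jZ\Pi_j^0 .
\]
The first sum consists of three diagonals. By orthogonality, the norm of each diagonal is the supremum of the norms of its blocks. By Lemma~\ref{l:near}, the norm of the first sum is at most $C\sup_{k\ge k_0}k^{-s}\min\{1,\omega(k)\}$. We now use the inequality $\min\{1,x\}\le x^\theta$ for $0\le\theta\le1$. In case $1^\circ$ we take $\theta=s/2$. In case $2^\circ$ we take $\theta=\min\{s,1\}$ for the term $\langle t\rangle\eps k$, and $\theta=s/3$ for the term $\langle t\rangle\eps^2k^3$. In both cases the supremum is at most $C_s\Theta_s$.

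The projections commute with the functions of the respective operators. Hence
\[
\|\Pi_jZP_j^0\|\le2k_j^{-s}\|\Pi_jP_j^0\|,\qquad\|P_jZ\Pi_j^0\|\le2k_j^{-s}\|P_j\Pi_j^0\| .
\]
By Lemma~\ref{l:far}, the last two sums are bounded by $C\sum_jk_j^{-s}(\eps k_j)^\theta\le C_s\eps^\theta$. Here we take $\theta=s/2$ in case $1^\circ$ and $\theta=2s/3$ in case $2^\circ$, so that $\theta\le1$, $\theta<s$, and $\eps^\theta\le\Theta_s$. This proves \eqref{main}.\qed

\subsection{Proof of Theorem \ref{t:corr}}
Put $J_\eps=I+\eps K_\eps$ and $L_\eps=g^\eps b(D)J_\eps-G_\eps$. We claim that
\begin{equation}\label{block}
\|(T_\eps^{-1}-J_\eps T_0^{-1})P_j^0\|_{L_2\to H^1(\cO)}+\|L_\eps T_0^{-1}P_j^0\|\le C\min\{1,(\eps k_j)^{1/2}\}.
\end{equation}
A direct computation gives
\[
L_\eps U=g^\eps(I-S_\eps)b(D)U+\eps\sum_{l\ge1}\sum_\beta g^\eps b_l\chi_\beta^\eps D_lS_\eps D_\beta U .
\]
By Lemma~\ref{l:St}($1^\circ$, $2^\circ$), $\|L_\eps U\|\le C\min\{\|U\|_1,\eps\|U\|_2\}$. Together with \eqref{K} and \eqref{equiv}, this shows that the left-hand side of \eqref{block} is bounded by a constant.

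Let $k=k_j\le\eps^{-1}$, and let $\phi\in\Ran P_j^0$ be a unit vector. Put $u=T_0^{-1}\phi$ and $f=(\Bo+k^2)u$. Then $\|f\|\le Ck$, so $\cF(f)\le C(\eps k)^{1/2}$ by \eqref{F}. Write $u=u^\circ+(u-u^\circ)$. By \eqref{small} and \eqref{H1},
\[
\|L_\eps u\|+\|R_\eps f-J_\eps u\|_{H^1(\cO)}\le C(\eps k)^{1/2}.
\]
Since $\phi=T_0R_0f$, relations \eqref{equiv} give
\[
\|R_\eps f-T_\eps^{-1}\phi\|_1\le C\|(T_\eps R_\eps-T_0R_0)f\| .
\]
We have $(T_\eps R_\eps)^2=R_\eps-k^2R_\eps^2$, and similarly for $T_0R_0$. For bounded nonnegative operators, $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$. So, by \eqref{res},
\[
\|T_\eps R_\eps-T_0R_0\|\le(3\|R_\eps-R_0\|)^{1/2}\le C(\eps/k)^{1/2}.
\]
This proves \eqref{block}.

Multiply \eqref{block} by $k_j^{-s}$ and sum over $j$. Since $s>1/2$, we obtain
\begin{equation}\label{static}
\|(T_\eps^{-1}-J_\eps T_0^{-1})T_0^{-s}\|_{L_2\to H^1(\cO)}+\|L_\eps T_0^{-1-s}\|\le C_s\eps^{1/2}.
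\end{equation}
The operator in \eqref{corr} equals
\[
T_\eps^{-1}\Delta_\sigma(t)T_0^{-r}+(T_\eps^{-1}-J_\eps T_0^{-1})T_0^{-s}e^{itT_0}.
\]
So \eqref{corr} follows from \eqref{equiv}, \eqref{main}, and \eqref{static}. To obtain \eqref{flux}, apply $g^\eps b(D)$ to this operator and add $L_\eps T_0^{-1-s}e^{itT_0}$.\qed

\section{Proof of Theorems \ref{t:sharp} and \ref{t:time}}\label{s4}

In this section $\Phi_0(\omega)=\cos t\omega$ and $\Phi_1(\omega)=\omega^{-1}\sin t\omega$.

\subsection{Proof of Theorem \ref{t:sharp}}
Let $p=3$ in the first case and $p=4$ in the second, so that $\kappa=(p-2)/(p-1)$. Choose a unit vector $\theta$ with $E_p(\theta)\ne0$. Put
\[
\omega_0(\xi)=\langle g^0\xi,\xi\rangle^{1/2},\qquad\omega_\eps(\xi)=\eps^{-1}E(\eps\xi)^{1/2}.
\]
Fix a nonzero $\vartheta\in C_0^\infty(\cO)$, and let $\phi_k(x)=\vartheta(x)e^{ik\langle\theta,x\rangle}$. For large $k$ we have $\|\Bo\phi_k\|\le Ck^2$, and hence $\|T_0^r\phi_k\|\le Ck^r$ for $0\le r\le2$.

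Both wave equations propagate with speed at most $\|g\|_{L_\infty}^{1/2}$, by the local energy inequality. Put $t_0=\|g\|_{L_\infty}^{-1/2}\dist(\supp\vartheta,\partial\cO)$. Then, for $|t|<t_0$,
\[
(\Phi_\sigma(T_\eps)-\Phi_\sigma(T_0))\phi_k=\bigl(\Phi_\sigma(A_\eps^{1/2})-\Phi_\sigma(\omega_0(D))\bigr)\phi_k=:e_k,
\]
where $A_\eps=D^*g^\eps D$ acts in $L_2(\R^d)$. It suffices to show that $\|e_k\|\ge ck^{-\sigma}$ along a sequence with $k\asymp\eps^{-\kappa}\to\infty$.

Define $k$ and $\eps$ by
\[
k|t|\omega_0(\theta)=2\pi l,\qquad\eps^{p-2}k^{p-1}|tE_p(\theta)|=2\pi\omega_0(\theta),\qquad l\in\mathbb N,\quad l\to\infty .
\]
Then $k\asymp\eps^{-\kappa}$ and $\eps k\to0$. For $\xi=k\theta+\eta$, uniformly in $|\eta|\le1$,
\[
t\omega_0(\xi)=\pm2\pi l+t\langle\nabla\omega_0(\theta),\eta\rangle+o(1),\qquad t\bigl(\omega_\eps(\xi)-\omega_0(\xi)\bigr)=\pm\pi+o(1).
\]
Therefore $k^\sigma(\Phi_\sigma(\omega_\eps(\xi))-\Phi_\sigma(\omega_0(\xi)))\to m_\sigma(\eta)$ uniformly, where
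\[
m_0(\eta)=-2\cos\bigl(t\langle\nabla\omega_0(\theta),\eta\rangle\bigr),\qquad
m_1(\eta)=-2\omega_0(\theta)^{-1}\sin\bigl(t\langle\nabla\omega_0(\theta),\eta\rangle\bigr).
\]

Let $\beta(\cdot,\xi)$ be the periodic eigenfunction for $E(\xi)$ with mean $1$. Suppose that the Fourier transform $\hat\psi$ is supported in the ball $|\xi-k\theta|\le1$, and put
\[
(\mathcal W\psi)(x)=(2\pi)^{-d/2}\int e^{i\langle x,\xi\rangle}\beta(x/\eps,\eps\xi)\hat\psi(\xi)\,d\xi .
\]
Then $\Phi_\sigma(A_\eps^{1/2})\mathcal W\psi=\mathcal W\Phi_\sigma(\omega_\eps(D))\psi$. Expand $\beta$ in a Fourier series. For small $\eps$, the resulting terms of $\mathcal W\psi$ have disjoint Fourier supports. Since $\|\beta(\cdot,\xi)-1\|_{L_2(\Omega)}\le C|\xi|$, we get $\|\mathcal W\psi-\psi\|\le C\eps k\|\psi\|$.

Take $\hat\psi(k\theta+\eta)=m_\sigma(\eta)\hat\vartheta(\eta)$ for $|\eta|\le1$. Both $\|\Phi_\sigma(\omega_\eps(D))\psi\|$ and $\|\Phi_\sigma(\omega_0(D))\phi_k\|$ are $O(k^{-\sigma})$, the latter by the rapid decay of $\hat\vartheta$. Consequently
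\[
k^\sigma(e_k,\mathcal W\psi)=k^\sigma\bigl(\phi_k,[\Phi_\sigma(\omega_\eps(D))-\Phi_\sigma(\omega_0(D))]\psi\bigr)+O(\eps k)\longrightarrow\int_{|\eta|\le1}m_\sigma^2|\hat\vartheta|^2d\eta .
\]
The limit is positive, because $m_\sigma$ and $\hat\vartheta$ are analytic and not identically zero. As $\|\mathcal W\psi\|$ is bounded, the lower bounds follow.

It remains to give examples. For the first case we use a matrix of the type introduced in \cite{BSu2}. Let $\Gamma=(2\pi\mathbb Z)^2$, $\varrho(x_1)=\frac14(\cos x_1+\cos2x_1)$, and
\[
g=\begin{pmatrix}1&i\varrho'\\-i\varrho'&1\end{pmatrix}.
\]
The second entry of $\Lambda$ is $\varrho$, and $\widetilde g_{22}=1-(\varrho')^2$. So $N(0,1)=-2\,\overline{\varrho(\varrho')^2}=-3/128\ne0$.

For \eqref{ex} we have $N\equiv0$ by Remark~\ref{r:cond}. If the quasimomentum is $(\xi,0,\dots,0)$ with small $\xi\ne0$, then $\beta$ depends only on $x_1$. The function $\varpi=g_{11}(D_1+\xi)\beta$ satisfies $(D_1+\xi)^2\varpi=E(1+\frac12\cos x_1)\varpi$. For its Fourier coefficients this reads
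\[
(l+\xi)^2\varpi_l=E\bigl(\varpi_l+\tfrac14(\varpi_{l-1}+\varpi_{l+1})\bigr),\qquad l\in\mathbb Z .
\]
Since $E=O(\xi^2)$, we may normalize $\varpi_0=1$, and then $\varpi_l=O(\xi^2)$ for $l\ne0$. The equations with $l=\pm1$ give $\varpi_{\pm1}=E/4+O(|\xi|^3)$. The equation with $l=0$ then gives $E=\xi^2-\xi^4/8+O(|\xi|^5)$. Thus $E_4\not\equiv0$.\qed

\subsection{Proof of Theorem \ref{t:time}}
Here $g^0=1$ and $T_0\varphi=\pi\varphi$. Put
\[
y(x)=\int_0^x\frac{dx'}{g^\eps(x')}=x+\frac\eps2\sin\frac x\eps .
\]
Along the chosen sequence, $y(1)=1+\eps/2$. The kernel of $\Be^{-1}$ is $y(\min\{x,x'\})-y(x)y(x')/y(1)$. It differs from the kernel of $(\Bo)^{-1}$ by
\[
\frac\eps2\Bigl(xx'+\sin\frac{\min\{x,x'\}}\eps-x\sin\frac{x'}\eps-x'\sin\frac x\eps\Bigr)+O(\eps^2).
\]
The largest eigenvalue $\pi^{-2}$ of $(\Bo)^{-1}$ is simple. By first order perturbation theory and the Riemann--Lebesgue lemma, the lowest eigenvalue $\omega_\eps$ of $T_\eps$ satisfies
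\[
\omega_\eps^{-2}=\pi^{-2}+\frac\eps2\Bigl(\int_0^1x\varphi\,dx\Bigr)^2+o(\eps)=\pi^{-2}(1+\eps)+o(\eps).
\]
So $\omega_\eps=\pi-\pi\eps/2+o(\eps)$. Moreover, the corresponding normalized eigenfunction $\varphi_\eps$ satisfies $|(\varphi,\varphi_\eps)|\to1$. Since
\[
\bigl((\Phi_\sigma(T_\eps)-\Phi_\sigma(T_0))\varphi,\varphi_\eps\bigr)=\bigl(\Phi_\sigma(\omega_\eps)-\Phi_\sigma(\pi)\bigr)(\varphi,\varphi_\eps),
\]
the two lower limits are at least $\frac\pi2|\Phi_\sigma'(\pi)|$. Finally, $\Phi_0'(\pi)=-t\sin\pi t$ and $\Phi_1'(\pi)=\pi^{-1}t\cos\pi t-\pi^{-2}\sin\pi t$.\qed

\end{document}
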